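\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{co}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}

\title[Short proofs of weak-type estimates]{Short proofs of the weak-type estimates for the Bergman projection on the Hartogs triangle and the polydisc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huo and Wick proved that the Bergman projection on the Hartogs triangle is of weak-type $(4,4)$. We deduce this theorem from one pointwise inequality along rays through the origin, without decomposing the domain, the operator or the function.

The same inequality gives their weighted estimates at the exponent $\frac43$. We also give short, self-contained proofs of their counterexamples and of their estimate on the polydisc.

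\medskip
\noindent{\bf AMS Classification Numbers}: 32A07, 32A25, 32A36
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a bounded domain in $\mathbb C^n$ with Lebesgue measure $dV$ and Bergman kernel $K_\Omega$. The Bergman projection, which projects $L^2(\Omega)$ orthogonally onto its holomorphic functions, and the absolute Bergman projection are
\[
Pf(z)=\int_\Omega K_\Omega(z;\bar w)f(w)\,dV(w),\qquad
P^+f(z)=\int_\Omega |K_\Omega(z;\bar w)|f(w)\,dV(w).
\]
We use these formulas whenever the integrals make sense. Thus $|Pf|\le P^+|f|$.

On the unit disc $\D$, the projection is bounded on $L^p$ for $1<p<\infty$ (see \cite{FR}) and is of weak-type $(1,1)$ (see \cite{DHZZ}). On the Hartogs triangle
\[
\HH=\{z\in\mathbb C^2:|z_1|<|z_2|<1\},
\]
Chakrabarti and Zeytuncu \cite{CZ} found that the range shrinks to $\frac43<p<4$. Huo and Wick \cite{HW} then determined what happens at the endpoints. Their main theorem says that $P$ is of weak-type $(4,4)$ on $\HH$. Christopherson and Koenig \cite{CK} extended it to rational Hartogs triangles, and further extensions are surveyed in \cite{CH}.

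Two routes to this theorem are known to us, and both begin by moving to the bidisc. The original one cuts the level set at $|z_2|=\frac12$. On the inner piece one variable is integrated out, which produces an auxiliary function on the disc; this piece is estimated by a radial integration, H\"older's inequality and an $L^4$ bound on the disc. The outer piece is estimated by Chebyshev's inequality and an $L^4$ bound on the bidisc. The second route, due to Chakrabarti and Huo \cite{CH}, proves a restricted-type estimate at $\frac43$ and then uses the duality of Lorentz spaces.

Our proof uses the fact that $\HH$ is stable under the dilations $z\mapsto rz$, $0<r<1$, and that for $f\ge0$
\begin{equation}\label{idea}
P^+f(rz)\le \frac4r\,P^+f(z).
\end{equation}
Averaging \eqref{idea} along a ray bounds $P^+f$ on that whole ray, so the level set can be measured in one step. The two cases and the auxiliary function disappear, and no duality is needed. From \cite{HW} we keep the bidisc coordinates, the idea of integrating radially first, and the $L^4$ bound on the disc. That bound is itself a consequence of the theorem (Remark \ref{necessary}), and we prove it in a few lines.

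We prove the following statements.
\begin{enumerate}
\item On $\D^2$, the weak-type $(1,1)$ estimate fails. (Theorem \ref{notweak1})
\item On $\D^n$, the weak-type $L(\log^+L)^{n-1}$ estimate holds. (Theorem \ref{poly})
\item On $\HH$, the weak-type $(\frac43,\frac43)$ estimate fails. (Theorem \ref{notweak43})
\item On $\HH$, the weak-type $(4,4)$ estimate holds. (Theorem \ref{main}, the main theorem)
\item For a weight $\omega\ge1$, $P$ is bounded from $L^{4/3}(\HH,\omega(|z_2|))$ to $L^{4/3,\infty}(\HH)$ exactly when $\int_0^1\omega(r)^{-3}\,dr/r<\infty$. (Theorem \ref{weighted})
\end{enumerate}
Statements (1)--(4) are due to Huo and Wick. They also proved the estimate in (5) for power, logarithmic and iterated logarithmic weights, using the Bekoll\'e--Bonami theorem. Here (5) comes from the pointwise inequality that proves (4).

Section 2 contains the kernel formulas and the $L^4$ bound on the disc. Section 3 treats the polydisc, and Section 4 the Hartogs triangle. The proof of the main theorem uses only \eqref{transfer} and Lemma \ref{L4}, so Section 3 may be skipped.

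\section{Preliminaries}

We write $|E|$ for the Lebesgue measure of $E$, and $A\lesssim B$ if $A\le CB$ with $C$ independent of the function and the level under consideration. The Bergman kernel of $\D$ is $\pi^{-1}(1-u\bar a)^{-2}$, so the absolute projection of $\D$ is
\[
T\phi(u)=\frac1\pi\int_\D\frac{\phi(a)}{|1-u\bar a|^2}\,dV(a).
\]
By Tonelli's theorem, $\int\psi\,T\phi\,dV=\int\phi\,T\psi\,dV$ for $\phi,\psi\ge0$. On $\D^n$ the kernel is a product, and $P^+=T_1\cdots T_n$, where $T_j$ is $T$ acting in the $j$th variable.

The map $(u,v)\mapsto(uv,v)$ takes $\D\times(\D\setminus\{0\})$ biholomorphically onto $\HH$ and has Jacobian $v$. Removing $\{v=0\}$ does not change the Bergman space of $\D^2$. For $z=(uv,v)$ and $w=(ab,b)$, the transformation law therefore gives the classical formulas
\begin{equation}\label{kernel}
K_\HH(z;\bar w)=\frac1{\pi^2\,v\bar b\,(1-u\bar a)^2(1-v\bar b)^2},
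\qquad dV(w)=|b|^2\,dV(a,b).
\end{equation}
Hence, for $f\ge0$ on $\HH$,
\begin{equation}\label{transfer}
|v|\,P^+f(uv,v)=T_1T_2g(u,v),\qquad\text{where } g(a,b)=|b|f(ab,b).
\end{equation}

Put $\delta(u)=1-|u|^2$. By Parseval's identity, the mean of $|1-u\bar a|^{-2}$ over the circle $|a|=\rho$ is $(1-|u|^2\rho^2)^{-1}$. With $x=1-\rho^2$ we have $1-|u|^2\rho^2\ge\max\{x,\delta(u)\}$, so
\begin{equation}\label{radial}
T(\delta^{-s})(u)\le\int_0^1\frac{x^{-s}\,dx}{\max\{x,\delta(u)\}}\qquad(s<1).
\end{equation}
The next lemma is classical. Its proof is the Schur test of Forelli and Rudin \cite{FR}, with \eqref{radial} in place of their general integral estimates.

\begin{lem}\label{L4}
For $\phi\ge0$ we have $\|T\phi\|_{L^4(\D)}\le\frac{16}3\|\phi\|_{L^4(\D)}$.
\end{lem}

\begin{proof}
For $s=\frac14$ and $s=\frac34$, \eqref{radial} gives $T(\delta^{-s})\le(\frac1{1-s}+\frac1s)\delta^{-s}=\frac{16}3\delta^{-s}$. By H\"older's inequality,
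\[
(T\phi)^4\le\big(T(\delta^{-1/4})\big)^3\,T(\delta^{3/4}\phi^4)
\le(\tfrac{16}3)^3\,\delta^{-3/4}\,T(\delta^{3/4}\phi^4).
\]
The integral of the right side is $(\frac{16}3)^3\int T(\delta^{-3/4})\,\delta^{3/4}\phi^4\,dV\le(\frac{16}3)^4\int\phi^4\,dV$.
\end{proof}

We finish with the definitions. An operator $A$ is of \emph{weak-type} $(p,p)$ if
\[
\lambda^p\,|\{|Af|>\lambda\}|\lesssim\|f\|_{L^p}^p\qquad(\lambda>0).
\]
For $\alpha>0$, it is of \emph{weak-type} $L^p(\log^+L)^\alpha$ if this holds with $\|f\|_{L^p}$ replaced by
\[
\|f\|_{L^p(\log^+L)^\alpha}=\inf\Big\{c>0:\int_\Omega|f/c|^p(\log^+|f/c|)^\alpha\,dV\le1\Big\}.
\]
If $D\ge1$ is a function for which $D^p(\log D)^\alpha$ is integrable, then
\begin{equation}\label{orlicz}
\int_\Omega|f|^p(\log D)^\alpha\,dV\lesssim\|f\|^p_{L^p(\log^+L)^\alpha}.
\end{equation}
Indeed, comparing $y\ge0$ with $D$ shows that $y^p(\log D)^\alpha\le y^p(\log^+y)^\alpha+D^p(\log D)^\alpha$. Take $y=|f/c|$ and integrate.

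\section{Weak-type estimates on the polydisc}

As in \cite{HW}, the counterexample comes from the kernel at $(s,s)$ with $s\to1$.

\begin{thm}\label{notweak1}
On $\D^2$, the weak-type $(1,1)$ estimate for $P$ fails.
\end{thm}

\begin{proof}
For $0<s<1$, let $f_s$ be the indicator of a small bidisc centered at $(s,s)$, divided by its volume. By the mean value property, $Pf_s(z)=\pi^{-2}(1-sz_1)^{-2}(1-sz_2)^{-2}$. If the estimate held, Fatou's lemma with $s\to1$ would make $\lambda|E_\lambda|$ bounded, where
\[
E_\lambda=\{z\in\D^2:|1-z_1|^{-2}|1-z_2|^{-2}>\lambda\}.
\]
If $\rho=\lambda^{-1/2}|1-z_1|^{-1}\le1$, the slice of $E_\lambda$ over $z_1$ contains the open disc with diameter $(1-\rho,1)$. This gives the contradiction
\[
\lambda|E_\lambda|\ge\frac\pi4\int_{\{z_1\in\D:\,|1-z_1|\ge\lambda^{-1/2}\}}\frac{dV(z_1)}{|1-z_1|^2}\longrightarrow\infty
\qquad(\lambda\to\infty).\qedhere
\]
\end{proof}

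The positive result needs the weak-type $(1,1)$ bound on the disc, which \cite{HW} quotes from \cite{DHZZ}. We prove it by testing a superharmonic function against a truncation, a standard device in elliptic equations. The argument was suggested by the fact that half-plane capacity controls area (see \cite{LLN}), applied to the level sets that occur in \cite{Biane}.

\begin{lem}\label{weak1}
For $\phi\ge0$ and $\lambda>0$ we have $\lambda|\{T\phi>\lambda\}|\le2\|\phi\|_{L^1(\D)}$.
\end{lem}

\begin{proof}
By scaling and monotone convergence, assume that $\lambda=1$ and that $\phi$ is bounded with compact support in $\D$. Then $h=\delta\,T\phi$ is smooth on $\overline\D$ and vanishes on $\partial\D$. It is superharmonic, because
\[
\frac{\delta(u)\delta(a)}{|1-u\bar a|^2}=1-\Big|\frac{u-a}{1-u\bar a}\Big|^2 .
\]
Let $E=\{T\phi>1\}=\{h>\delta\}$ and $m=\min\{h,\delta\}$. The function $m$ is Lipschitz and vanishes on $\partial\D$. Its gradient is $\nabla\delta$ on $E$ and $\nabla h$ almost everywhere off $E$. Integration by parts gives
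\[
0\le\int_\D(\delta-m)(-\Delta h)\,dV=\int_{\D\setminus E}(\nabla\delta-\nabla h)\cdot\nabla h\,dV
\le\int_{\D\setminus E}\nabla\delta\cdot\nabla m\,dV .
\]
Since $-\Delta\delta=4$, a second integration by parts now gives
\[
4\int_\D m\,dV=\int_\D\nabla\delta\cdot\nabla m\,dV\ge\int_E|\nabla\delta|^2\,dV=4\int_E|u|^2\,dV .
\]
On $E$ we have $|u|^2+m=1$. Hence $|E|\le2\int m\,dV\le2\int h\,dV=2\int\phi\,T\delta\,dV$. Finally, $T\delta\le1$ by \eqref{radial} with $s=-1$.
\end{proof}

\begin{thm}\label{poly}
On $\D^n$, $n\ge2$, both $P^+$ and $P$ are of weak-type $L(\log^+L)^{n-1}$.
\end{thm}

\begin{proof}
Let $f\ge0$ and $D(w)=\prod_{j=2}^n(e/\delta(w_j))^{1/2}$. By \eqref{radial} with $s=0$, we have $(T1)(w_j)\le\log(e/\delta(w_j))\le2\log D(w)$ for $j\ge2$. Lemma \ref{weak1} in the first variable and Tonelli's theorem give
\begin{align*}
\lambda|\{P^+f>\lambda\}|&\le2\int_{\D^n}T_2\cdots T_nf\,dV\\
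&=2\int_{\D^n}f(w)\prod_{j=2}^n(T1)(w_j)\,dV(w)\le2^n\int_{\D^n}f\,(\log D)^{n-1}\,dV .
\end{align*}
Since $D(\log D)^{n-1}\lesssim D^{3/2}$ is integrable, \eqref{orlicz} finishes the proof.
\end{proof}

\section{Weak-type estimates on the Hartogs triangle}

As in \cite{CZ,HW}, the obstruction at $\frac43$ is the function $1/z_2$.

\begin{thm}\label{notweak43}
On $\HH$, the weak-type $(\frac43,\frac43)$ estimate for $P$ fails.
\end{thm}

\begin{proof}
Let $\eta\ge0$ be a bounded function on $(0,1)$ that vanishes near $0$ and satisfies $\int_0^1\eta(r)\,dr/r=1$. Put $f_\eta(z)=\eta(|z_2|)/(z_2|z_2|^2)$. By \eqref{kernel} and the mean value property in $a$ and $b$,
\begin{equation}\label{test}
Pf_\eta(z)=\frac1{\pi z_2}\int_\D\frac{\eta(|b|)}{|b|^2}\,dV(b)=\frac2{z_2},
\qquad\text{so}\qquad\{|Pf_\eta|>2\}=\HH .
\end{equation}
For any weight $\omega$, polar coordinates give
\begin{equation}\label{testnorm}
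\int_\HH|f_\eta|^{4/3}\,\omega(|z_2|)\,dV=2\pi^2\int_0^1\eta(r)^{4/3}\omega(r)\,\frac{dr}r .
\end{equation}
For $\omega=1$ and $\eta=k^{-1}\mathbf 1_{(e^{-k},1)}$ this equals $2\pi^2k^{-1/3}$, which tends to $0$ as $k\to\infty$.
\end{proof}

We come to the main theorem. The proof gives an extra factor $|z_2|^2\le1$ on the right, a refinement that is also contained in \cite[Proposition 1.2]{CH}.

\begin{thm}\label{main}
On $\HH$, both $P^+$ and $P$ are of weak-type $(4,4)$. More precisely, for measurable $f\ge0$ and $\lambda>0$,
\[
|\{z\in\HH:P^+f(z)>\lambda\}|\le\frac{4^5(16/3)^8}{\lambda^4}\int_\HH f^4\,|z_2|^2\,dV .
\]
\end{thm}

\begin{proof}
Put $G(z)=|z_2|\,P^+f(z)$. By \eqref{transfer} and Lemma \ref{L4} in each variable,
\begin{equation}\label{G}
\int_\HH G^4\,dV\le\int_{\D^2}(T_1T_2g)^4\,dV\le(\tfrac{16}3)^8\int_{\D^2}g^4\,dV=(\tfrac{16}3)^8\int_\HH f^4|z_2|^2\,dV .
\end{equation}
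For $0<r<1$ and $|\zeta|<1$ we have $|1-\zeta|\le|1-r\zeta|+(1-r)\le2|1-r\zeta|$. Replacing $z=(uv,v)$ by $rz$ fixes $u$ and replaces $v$ by $rv$. So \eqref{transfer}, with $\zeta=v\bar b$, gives
\begin{equation}\label{mono}
G(rz)\le4G(z).
\end{equation}

Write $z=t^{1/4}\xi$, where $t=|z_2|^4\in(0,1)$ and $\xi=e^{i\theta}(u,1)$ with $u\in\D$. Then $dV(z)=dt\,d\sigma(\xi)$, where $d\sigma=\frac14\,d\theta\,dV(u)$. Let $N(\xi)=\int_0^1G(s^{1/4}\xi)^4\,ds$. By \eqref{mono},
\begin{equation}\label{key}
t(1-t)\,\big(P^+f(z)\big)^4=(1-t)\,G(z)^4\le4^4\int_t^1G(s^{1/4}\xi)^4\,ds\le4^4N(\xi).
\end{equation}
Thus $P^+f(z)>\lambda$ forces $\min\{t,1-t\}\le2t(1-t)\le2\cdot4^4N(\xi)/\lambda^4$. For fixed $\xi$, such $t$ form a set of length at most $4^5N(\xi)/\lambda^4$. Therefore
\[
|\{P^+f>\lambda\}|\le\frac{4^5}{\lambda^4}\int N\,d\sigma=\frac{4^5}{\lambda^4}\int_\HH G^4\,dV,
\]
and \eqref{G} gives the stated bound. For complex $f$, apply it to $|f|$.
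\end{proof}

\begin{rmk}\label{necessary}
Every proof of Theorem \ref{main} must use or establish the $L^4$ boundedness of the Bergman projection $P_\D$ of the disc. Indeed, let $\phi\in L^4(\D)$ and $f(uv,v)=\phi(u)\bar v$. Then $\|f\|_{L^4}\lesssim\|\phi\|_{L^4}$, and \eqref{kernel} gives $Pf(uv,v)=P_\D\phi(u)/(2v)$. By monotone convergence, $\lambda^4|\{|Pf|>\lambda\}|\to\frac\pi{32}\|P_\D\phi\|_{L^4}^4$ as $\lambda\to\infty$.
\end{rmk}

Integrating \eqref{key} against a weight gives the estimates at the lower endpoint.

\begin{thm}\label{weighted}
Let $\omega:(0,1)\to[1,\infty)$ be measurable, and let $I=\int_0^1\omega(r)^{-3}\,dr/r$. If $I<\infty$, then $P^+$ and $P$ are bounded from $L^{4/3}(\HH,\omega(|z_2|))$ to $L^{4/3}(\HH)$. If $I=\infty$, then $P$ is not bounded from $L^{4/3}(\HH,\omega(|z_2|))$ to $L^{4/3,\infty}(\HH)$.
\end{thm}

\begin{proof}
In integrals over $\HH$ we write $\omega$ for $\omega(|z_2|)$. Suppose $I<\infty$, and let $f\ge0$, $G$ and $N$ be as in the proof of Theorem \ref{main}. By \eqref{key},
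\[
(P^+f)^4=G^4+(1-t)(P^+f)^4\le G^4+4^4N(\xi)/t .
\]
Since $dt/t=4\,dr/r$ for $t=r^4$, it follows from \eqref{G} that
\[
\int_\HH(P^+f)^4\omega^{-3}\,dV\le(1+4^5I)\int_\HH G^4\,dV\lesssim\|f\|_{L^4}^4 .
\]
For $h\ge0$, the symmetry of $|K_\HH|$ and H\"older's inequality now give
\[
\int_\HH f\,P^+h\,dV=\int_\HH h\,P^+f\,dV\lesssim\Big(\int_\HH h^{4/3}\omega\,dV\Big)^{3/4}\|f\|_{L^4}.
\]
Taking the supremum over $\|f\|_{L^4}\le1$ proves the first assertion.

Suppose $I=\infty$. Put $I_\epsilon=\int_\epsilon^1\omega(r)^{-3}\,dr/r$ and $\eta_\epsilon=I_\epsilon^{-1}\omega^{-3}\mathbf 1_{(\epsilon,1)}$. Then $f_{\eta_\epsilon}$ satisfies \eqref{test}, while \eqref{testnorm} equals $2\pi^2I_\epsilon^{-1/3}$, which tends to $0$ with $\epsilon$.
\end{proof}

\begin{rmk}
The weights $r^{-\alpha}$ with $\alpha>0$ and $(\log(e/r))^\alpha$ with $\alpha>\frac13$ give Theorems 4.6 and 4.7 of \cite{HW}. The iterated logarithmic weights of \cite[Theorem 4.9]{HW} are also at least $1$ and have $I<\infty$.
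\end{rmk}

Huo and Wick suggested in \cite[Remark 4.10]{HW} that $P$ might be of weak-type $L^{4/3}(\log^+L)^{1/3}$. Theorem \ref{weighted} and its proof show that this just fails. We record the consequence without claiming priority for it.

\begin{co}
Let $\alpha>0$. On $\HH$, $P$ is of weak-type $L^{4/3}(\log^+L)^\alpha$ if and only if $\alpha>\frac13$.
\end{co}

\begin{proof}
Take $\omega(r)=(\log(e/r))^\alpha$. If $\alpha>\frac13$, combine Theorem \ref{weighted} with \eqref{orlicz} for $D=e/|z_2|$.

If $\alpha\le\frac13$, then $I=\infty$. Put $F_\epsilon=I_\epsilon^{1/8}f_{\eta_\epsilon}$. Once $I_\epsilon\ge1$, we have $|F_\epsilon|\le|z_2|^{-3}$, so
\[
\int_\HH|F_\epsilon|^{4/3}(\log^+|F_\epsilon|)^\alpha\,dV\le3^\alpha\int_\HH|F_\epsilon|^{4/3}\omega\,dV=2\pi^2\,3^\alpha I_\epsilon^{-1/6}\longrightarrow0 .
\]
Hence $\|f_{\eta_\epsilon}\|_{L^{4/3}(\log^+L)^\alpha}\le I_\epsilon^{-1/8}$ for small $\epsilon$. This tends to $0$, so \eqref{test} rules out the weak-type estimate.
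\end{proof}

\begin{thebibliography}{DHZZ01}

\bibitem[Bia97]{Biane}
P. Biane, \emph{On the free convolution with a semi-circular distribution}, Indiana Univ. Math. J. \textbf{46} (1997), 705--718.

\bibitem[CH25]{CH}
D. Chakrabarti and Z. Huo, \emph{Restricted type estimates on the Bergman projection of some singular domains}, J. Geom. Anal. \textbf{35} (2025), Paper No. 302. Numbering follows arXiv:2502.21071.

\bibitem[CK23]{CK}
A. B. Christopherson and K. D. Koenig, \emph{Weak-type regularity of the Bergman projection on rational Hartogs triangles}, Proc. Amer. Math. Soc. \textbf{151} (2023).

\bibitem[CZ16]{CZ}
D. Chakrabarti and Y. E. Zeytuncu, \emph{$L^p$ mapping properties of the Bergman projection on the Hartogs triangle}, Proc. Amer. Math. Soc. \textbf{144} (2016), 1643--1653.

\bibitem[DHZZ01]{DHZZ}
Y. Deng, L. Huang, T. Zhao and D. Zheng, \emph{Bergman projection and Bergman spaces}, J. Operator Theory \textbf{46} (2001), 3--24.

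\bibitem[FR74]{FR}
F. Forelli and W. Rudin, \emph{Projections on spaces of holomorphic functions in balls}, Indiana Univ. Math. J. \textbf{24} (1974), 593--602.

\bibitem[HW20]{HW}
Z. Huo and B. D. Wick, \emph{Weak-type estimates for the Bergman projection on the polydisc and the Hartogs triangle}, Bull. Lond. Math. Soc. \textbf{52} (2020), 891--906. Numbering follows arXiv:1909.05902.

\bibitem[LLN09]{LLN}
S. Lalley, G. Lawler and H. Narayanan, \emph{A geometric interpretation of half-plane capacity}, Electron. Commun. Probab. \textbf{14} (2009); arXiv:0909.0488.

\end{thebibliography}
\end{document}
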